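\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\M{\mathrm{M}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\Gr{\mathrm{Gr}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Sharp bounds for maximal subspace averages]{A short proof of the sharp $L^2$ bound for maximal subspace averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Di Plinio and Parissis on single scale maximal averages along $N$ arbitrary $d$-dimensional subspaces of $\R^n$. The proof covers all $1\le d<n$. It also removes the logarithmic factor from their estimate when $n-d\geq 2$, so that the bound is best possible in every case. Polar coordinates reduce the problem to line segments in $\R^{n-d+1}$. In the plane we bisect the set of slopes. In higher dimensions we use only Plancherel's theorem and an elementary packing lemma for half-spaces, and we obtain the same estimate for the maximal directional Hilbert transform.
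\end{abstract}
\maketitle

\section{Introduction}
Let $B_n$ be the unit ball of $\R^n$ and let $\Gr(d,n)$ be the set of $d$-dimensional subspaces of $\R^n$. A finite set $\Sigma\subset\Gr(d,n)$ and a set of scales $S\subset(0,\infty)$ determine the maximal operator
\[
\M_{\Sigma,S}f(x)\coloneqq\sup_{s\in S}\,\max_{\sigma\in\Sigma}\,\frac1{s^d}\int_{sB_n\cap\sigma}|f(x-y)|\,\d y,\qquad x\in\R^n,
\]
where $\d y$ is $d$-dimensional Lebesgue measure. The question is how large its $L^2$ norm can be when there is a single scale and only the cardinality of $\Sigma$ is known.

\subsection{Single scale $(d,n)$-averages for arbitrary finite $\Sigma$}
The first main theorem of Di Plinio and Parissis \cite{DPP} states that
\begin{equation}\label{e:dpp}
\|\M_{\Sigma,\{s\}}\|_{L^2(\R^n)}\lesssim N^{\frac{n-d-1}{2(n-d)}}(\log N)^{\frac{n-d}{2}},\qquad \#\Sigma\le N,
\end{equation}
that this is sharp if $n=d+1$, and that the power of $N$ is sharp in general. All three assertions are contained in the following result.

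\begin{theorem}\label{t:main}
Let $1\le d<n$ and $N\geq2$. With implicit constants depending only on $d$ and $n$,
\[
\sup_{s>0}\sup_{\substack{\Sigma\subset\Gr(d,n)\\ \#\Sigma\le N}}\|\M_{\Sigma,\{s\}}\|_{L^2(\R^n)}\sim
\begin{cases}
(\log N)^{\frac12},& n-d=1,\\[.3em]
N^{\frac{n-d-1}{2(n-d)}},& n-d\geq2.
\end{cases}
\]
\end{theorem}

\subsection{The maximal directional Hilbert transform}
For $v\ne0$ let $H_v$ be the Fourier multiplier with symbol $\sgn(v\cdot\xi)$, a constant multiple of the Hilbert transform along $v$. Set $H_Vf\coloneqq\max_{v\in V}|H_vf|$. When $n-d\geq 2$, we derive the upper bound in Theorem~\ref{t:main} from the next estimate.

\begin{theorem}\label{t:hilbert}
Let $k\geq2$, and let $V\subset\R^{k+1}\setminus\{0\}$ have at most $N$ elements. Then
\[
\|H_V\|_{L^2(\R^{k+1})}\lesssim_k N^{\frac{k-1}{2k}}.
\]
\end{theorem}

\subsection{Motivation and background}
For $n=2$, Theorem~\ref{t:main} is a theorem of Katz \cite{KB}, reproved by Demeter \cite{Dem}. For lines in $\R^3$, Demeter \cite{Dem12} obtained the bound $N^{1/4}\log N$. Polynomial partitioning was brought into the subject in \cite{DPPalg}, and in \cite{DPP} it reduced the loss in $\R^3$ to an iterated logarithm. By the polynomial method, Kim and Pramanik \cite{KP} proved Theorem~\ref{t:hilbert} up to an iterated logarithm for $k=2$, and up to $N^\varepsilon$ for all $k$. For equidistributed directions there is no loss; see \cite{Kim}. Recent developments are surveyed in \cite{DPPsurvey}, and multiscale averages in $\R^3$ are treated in \cite{DPPcurves}.

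The only earlier proof of \eqref{e:dpp} for all $(d,n)$ that we know is the original one. It localizes to a frequency annulus by the Chang--Wilson--Wolff inequality, sorts $\Sigma$ into clusters, moves each cluster into a hyperplane by means of kernel estimates, and inducts on the codimension. Each step of the induction costs a factor $\sqrt{\log N}$.

\subsection{Methodology}
The proof below needs no martingale inequality, Littlewood--Paley theory, polynomial partitioning or induction on the codimension. Its deepest external inputs are Plancherel's theorem and the one-dimensional Hardy--Littlewood theorem. There are three steps, each adapted from an existing idea.

First, we write the subspaces as graphs over $\R^d$ and use polar coordinates in $\R^d$. The segments lying above a fixed ray all belong to one subspace of dimension $n-d+1$, so only the case $d=1$ has to be proved. This is the method of rotations of Calder\'on and Zygmund \cite{CZ}.

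Second, in the plane we split the slopes at their median and expand a square. This is a single scale form of the induction of Alfonseca, Soria and Vargas \cite{ASV}, carried out by the $TT^*$ method, which Barrionuevo and Oliveira \cite{BO} used for the multiscale operator.

Third, in higher dimensions an average along $v$ is a superposition of modulated copies of $H_v$. That methods for $H_V$ apply to single scale averages was noted by Christ, Duoandikoetxea and Rubio de Francia \cite{CDR}; see the account in \cite{DPPcurves}. To estimate $H_V$ we borrow from discrepancy theory. Lemma~\ref{l:pack} and its proof by counting vertices are essentially due to Chazelle and Welzl \cite{CW}. The telescoping sum \eqref{e:chain} is the decomposition used by Matou\v{s}ek \cite{Mat} for the discrepancy of half-spaces. The closest precedent for Lemma~\ref{l:half} is the work of Muthukrishnan and Nikolov \cite{MN} on private half-space counting, where that decomposition is controlled at most of the points and the remaining points are treated recursively. The contribution of this note is the observation that these ideas combine to prove Theorems~\ref{t:main} and~\ref{t:hilbert}. Everything we need from them is proved here.

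\subsection{Notation}
We write $k\coloneqq n-d$ for the codimension. Implicit constants depend only on the dimensions, $\|T\|$ is the operator norm on $L^2$, $\sgn 0=0$, and $\widehat f(\xi)=\int f(x)\e^{-ix\cdot\xi}\,\d x$. For a slope $w\in\R^k$ put
\[
A_wf(y,z)\coloneqq\int_{-1}^1f(y-t,z-tw)\,\d t,\qquad (y,z)\in\R\times\R^k .
\]
This operator is self-adjoint and $\|A_w\|\le2$. Finally, let
\[
A_Wf\coloneqq\max_{w\in W}A_w|f|,\qquad K_k(N)\coloneqq\sup\big\{\|A_W\|^2:\,W\subset\R^k,\ \#W\le N\big\}.
\]

\subsection{Structure of the article}
Section~\ref{s:rot} reduces the upper bound to an estimate for $K_k(N)$. That estimate is proved in Section~\ref{s:plane} for $k=1$, and in Section~\ref{s:high}, along with Theorem~\ref{t:hilbert}, for $k\geq2$. Section~\ref{s:sharp} gives the lower bound and concludes the proof of Theorem~\ref{t:main}.

\section{Grassmannian, graphs and polar coordinates}\label{s:rot}
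The following lemma is the only part of the upper bound in which $d$ plays a role.

\begin{lemma}\label{l:rot}
If $\Sigma\subset\Gr(d,d+k)$, $\#\Sigma\le N$ and $s>0$, then $\|\M_{\Sigma,\{s\}}\|^2\lesssim K_k(N)$.
\end{lemma}

\begin{proof}
By dilation we may take $s=1$. Let $\sigma\in\Sigma$. By the Cauchy--Binet formula, the squared Jacobians of the $\binom nd$ coordinate projections $\sigma\to\R^d$ add up to $1$, so one of the Jacobians is at least $\binom nd^{-1/2}$. After splitting $\Sigma$ into $\binom nd$ classes and permuting coordinates, we may therefore assume that each $\sigma\in\Sigma$ is the graph of a linear map $L_\sigma:\R^d\to\R^k$, with surface element $\lesssim 1$. For $f\geq0$, polar coordinates give
\begin{equation}\label{e:polar}
\M_{\Sigma,\{1\}}f(x)\lesssim\max_{\sigma\in\Sigma}\int_{B_d}f\big(x-(u,L_\sigma u)\big)\,\d u\le\int_{\Sph^{d-1}}F_\theta(x)\,\d\theta,
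\end{equation}
where $\d\theta$ is counting measure if $d=1$, and
\[
F_\theta(x)\coloneqq\max_{\sigma\in\Sigma}\int_{-1}^1f\big(x-t(\theta,L_\sigma\theta)\big)\,\d t.
\]
Fix $\theta$, and identify $\R\times\R^k$ isometrically with $E_\theta\coloneqq\R\theta\times\R^k$ by $(y,z)\mapsto(y\theta,z)$. On each translate of $E_\theta$, the function $F_\theta$ is obtained by applying $A_W$ to the restriction of $f$ to that translate, where $W=\{L_\sigma\theta:\sigma\in\Sigma\}$. By Fubini's theorem, $\|F_\theta\|_2^2\le K_k(N)\|f\|_2^2$. Now apply Minkowski's inequality to \eqref{e:polar}.
\end{proof}

\section{Directions in the plane}\label{s:plane}
We recover Katz's estimate by showing that doubling the number of slopes adds at most a constant to the square of the norm.

\begin{proposition}\label{p:plane}
There is an absolute constant $C$ such that $K_1(2N)\le K_1(N)+C$ for all integers $N\geq1$. In particular, $K_1(N)\lesssim\log N$ for $N\geq2$.
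\end{proposition}

\begin{proof}
Let $W\subset\R$ with $\#W\le2N$. Linearizing the maximum and using duality, we see that $\|A_W\|$ is the best constant $\kappa$ in
\[
\Big\|\sum_{w\in W}A_wg_w\Big\|_2\le\kappa\|g\|_2,\qquad g\coloneqq\sum_{w\in W}g_w,
\]
where the $g_w\in L^2(\R^2)$ are nonnegative and $g_vg_w=0$ for $v\ne w$. A shear $(y,z)\mapsto(y,z-cy)$ translates $W$ and preserves the norm. We may thus assume that $0\notin W$ and that the sets $W_-$ and $W_+$ of negative and positive slopes have at most $N$ elements each. Put $g_\pm\coloneqq\sum_{w\in W_\pm}g_w$. Since $\|g_-\|_2^2+\|g_+\|_2^2=\|g\|_2^2$,
\begin{equation}\label{e:square}
\Big\|\sum_{w\in W}A_wg_w\Big\|_2^2\le K_1(N)\|g\|_2^2+2\sum_{v\in W_-}\sum_{w\in W_+}\langle g_v,A_vA_wg_w\rangle.
\end{equation}

To estimate the double sum, consider the self-adjoint operators
\[
P_wf(y,z)\coloneqq\frac1{|w|}\int_{-2}^2\int_{-2|w|}^{2|w|}f(y-a,z-b)\,\d b\,\d a,\qquad w\neq 0.
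\]
For $f\geq0$ we have $P_wf\le16\,\M f$, where $\M$ is the composition of the one-dimensional Hardy--Littlewood operators in $y$ and in $z$. Let $v<0<w$ and $h\coloneqq\max(|v|,|w|)$. The map $(t,t')\mapsto(t+t',tv+t'w)$ has Jacobian $|v|+|w|\geq h$ and sends $[-1,1]^2$ into $[-2,2]\times[-2h,2h]$. Hence
\[
A_vA_wf\le P_hf\le P_vf+P_wf,\qquad f\geq0.
\]
The double sum in \eqref{e:square} is therefore at most
\[
\sum_{v\in W_-}\langle g_v,P_vg_+\rangle+\sum_{w\in W_+}\langle P_wg_-,g_w\rangle
\le16\langle g_-,\M g_+\rangle+16\langle\M g_-,g_+\rangle\lesssim\|g\|_2^2.
\]
This proves the recursion, and the logarithmic bound follows from $K_1(1)\le4$.
\end{proof}

\section{Half-spaces and directions in higher codimension}\label{s:high}
In this section $k\geq2$. We say that $V\subset\R^{k+1}$ is in \emph{general position} if any $k+1$ or fewer of its elements are linearly independent. A point of $\Sph^k$ is then orthogonal to at most $k$ elements of $V$. For $\xi,\eta\in\Sph^k$ set
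\[
\varepsilon_v(\xi)\coloneqq\sgn(v\cdot\xi),\qquad\rho(\xi,\eta)\coloneqq\#\{v\in V:\,\varepsilon_v(\xi)\ne\varepsilon_v(\eta)\}.
\]
The function $\rho$ is symmetric and satisfies the triangle inequality. We first show that it admits small nets.

\begin{lemma}\label{l:pack}
Let $V$ be in general position, $\#V=N$, and let $1\le r\le N$ be an integer. There are a set $X\subset\Sph^k$ and a Borel map $p:\Sph^k\to X$ such that
\[
\#X\le2(N/r)^k,\qquad\rho(\xi,p(\xi))\le2k^2r\quad\text{for all }\xi\in\Sph^k.
\]
\end{lemma}

\begin{proof}
If $N\le2k^2r$, any one-point set $X$ will do. Otherwise $N\geq r+k$. Call $(v_1,\dots,v_k,\zeta)$ a \emph{vertex} if $v_1,\dots,v_k\in V$ are distinct and $\zeta\in\Sph^k$ is orthogonal to all of them. There are at most $2N^k$ vertices. We claim that
\begin{equation}\label{e:ball}
\text{for each $\xi\in\Sph^k$, at least $r^k$ vertices satisfy $\rho(\xi,\zeta)\le k^2r$.}
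\end{equation}

Start from $\xi_0\coloneqq\xi$. Suppose that $0\le i<k$ and that $\xi_i\in\Sph^k$ is orthogonal to the distinct vectors $v_1,\dots,v_i\in V$. The space $\{v_1,\dots,v_i\}^\perp$ has dimension at least $2$, so its unit sphere contains a path $\gamma:[0,1]\to\Sph^k$ from $\xi_i$ to $-\xi_i$. For each of the other $N-i\geq r$ vectors $v\in V$ there is a first time $t_v$ at which $v\cdot\gamma(t_v)=0$. List these vectors in order of nondecreasing $t_v$, choose $v_{i+1}$ among the first $r$, and put $\xi_{i+1}\coloneqq\gamma(t_{v_{i+1}})$. This point is orthogonal to $v_1,\dots,v_{i+1}$.

If $\varepsilon_v(\xi_i)\ne\varepsilon_v(\xi_{i+1})$, then $v$ is on the list and $t_v\le t_{v_{i+1}}$. The inequality is strict for at most $r-1$ vectors. It is an equality for at most $k$ vectors, since these are orthogonal to $\xi_{i+1}$. Thus $\rho(\xi_i,\xi_{i+1})\le r-1+k\le kr$. After $k$ steps we reach a vertex $(v_1,\dots,v_k,\xi_k)$ with $\rho(\xi,\xi_k)\le k^2r$. There were $r$ choices of $v_{i+1}$ at each step, which proves \eqref{e:ball}.

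Suppose that the points of $X\subset \Sph^k$ have mutual $\rho$-distances greater than $2k^2r$. The families of vertices that \eqref{e:ball} assigns to them are disjoint, so $\#X\le2N^k/r^k$. Take a maximal such $X$, order it, and let $p(\xi)$ be its first point within distance $2k^2r$ of $\xi$. The map $p$ is Borel because it depends only on the signs $\varepsilon_v(\xi)$.
\end{proof}

These nets give the desired estimate for half of the directions.

\begin{lemma}\label{l:half}
Let $V$ be in general position and $\#V=N$. There is $U\subset V$ such that $\#U\geq N/2$ and $\|H_U\|^2\lesssim N^{1-\frac1k}$.
\end{lemma}

\begin{proof}
Let $r\coloneqq\lceil N^{1-\frac1k}\rceil$ and $r_j\coloneqq4^jr$, and let $J\geq0$ be the largest integer with $r_J\le N$. For $0\le j\le J$, let $X_j$ and $p_j$ be given by Lemma~\ref{l:pack} with parameter $r_j$, and put $\pi_j\coloneqq p_j\circ\dots\circ p_0:\Sph^k\to X_j$. For $v\in V$, $\xi\in\Sph^k$ and $a\in X_j$ define
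\[
b_v(\xi)\coloneqq\varepsilon_v(\xi)-\varepsilon_v(p_0(\xi)),\qquad
c_j(v,a)\coloneqq\begin{cases}\varepsilon_v(a)-\varepsilon_v(p_{j+1}(a)),&j<J,\\ \varepsilon_v(a),&j=J.\end{cases}
\]
Telescoping gives
\begin{equation}\label{e:chain}
\varepsilon_v(\xi)=b_v(\xi)+\sum_{j=0}^Jc_j(v,\pi_j(\xi)).
\end{equation}
Moreover,
\begin{equation}\label{e:sparse}
\sum_{v\in V}b_v(\xi)^2\lesssim r,\qquad\sum_{v\in V}c_j(v,a)^2\lesssim r_j.
\end{equation}
For $c_J$ this holds because $N<4r_J$, and in the other cases it is the distance bound of Lemma~\ref{l:pack}.

Let $f\in L^2(\R^{k+1})$. Let $R_v$ be the multiplier with symbol $b_v(\xi/|\xi|)$, and let $f_{j,a}$ be the Fourier restriction of $f$ to the cone $\{\xi\ne0:\pi_j(\xi/|\xi|)=a\}$. Then \eqref{e:chain} reads
\[
H_vf=R_vf+\sum_{j=0}^J\sum_{a\in X_j}c_j(v,a)f_{j,a}.
\]
By the Cauchy--Schwarz inequality, $|H_vf|\le|R_vf|+\lambda(v)^{1/2}G$, where
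\[
\lambda(v)\coloneqq\sum_{j=0}^J2^j\sum_{a\in X_j}c_j(v,a)^2,\qquad
G\coloneqq\Big(\sum_{j=0}^J2^{-j}\sum_{a\in X_j}|f_{j,a}|^2\Big)^{\frac12}.
\]
For each $j$ the cones are pairwise disjoint. Plancherel's theorem and \eqref{e:sparse} therefore yield
\[
\|G\|_2^2\le2\|f\|_2^2,\qquad\sum_{v\in V}\|R_vf\|_2^2\lesssim r\|f\|_2^2.
\]
The numbers $\lambda(v)$ do not depend on $f$. By \eqref{e:sparse} and the bound on $\#X_j$, their mean satisfies
\[
\frac1N\sum_{v\in V}\lambda(v)\lesssim\sum_{j=0}^J2^j\Big(\frac N{r_j}\Big)^{k-1}
=\Big(\frac Nr\Big)^{k-1}\sum_{j=0}^J2^j4^{-j(k-1)}\le2r,
\]
where the last step uses $k\geq2$ and $N^{k-1}\le r^k$. Let $U$ be the set of $v\in V$ for which $\lambda(v)$ is at most twice the mean. Then $\#U\geq N/2$, and
\[
\|H_Uf\|_2^2\le2\sum_{v\in V}\|R_vf\|_2^2+2\max_{v\in U}\lambda(v)\,\|G\|_2^2\lesssim r\|f\|_2^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:hilbert}}
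For fixed $f\in L^2$, the map $v\mapsto H_vf$ is continuous from $\R^{k+1}\setminus\{0\}$ to $L^2$, by Plancherel's theorem and dominated convergence. So we may assume that $V$, and hence each of its subsets, is in general position. Apply Lemma~\ref{l:half} to $V$, remove the resulting set $U_0$, apply the lemma to what is left, and continue. This partitions $V$ into sets $U_0,U_1,\dots$, with $U_i$ extracted from a set of at most $2^{-i}N$ elements. Consequently
\[
\|H_V\|^2\le\sum_i\|H_{U_i}\|^2\lesssim\sum_{i\geq0}(2^{-i}N)^{1-\frac1k}\lesssim N^{1-\frac1k},
\]
as required.\qed

\begin{corollary}\label{c:high}
If $k\geq2$, then $K_k(N)\lesssim N^{1-\frac1k}$.
\end{corollary}

\begin{proof}
Let $W\subset\R^k$ with $\#W\le N$, let $V\coloneqq\{1\}\times W$, and let $f\geq0$. For $v=(1,w)\in V$,
\[
A_wf(x)\lesssim T_vf(x)\coloneqq\int_\R f(x-tv)\,\e^{-|t|}\,\d t.
\]
The symbol of $T_v$ is $m(v\cdot\xi)$, where $m(\tau)=2/(1+\tau^2)$. Since $m(\pm\infty)=0$ and $v\cdot e_1=1$,
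\[
m(v\cdot\xi)=\frac12\int_\R m'(\tau)\sgn(v\cdot\xi-\tau)\,\d\tau
=\frac12\int_\R m'(\tau)\sgn\big(v\cdot(\xi-\tau e_1)\big)\,\d\tau.
\]
With $f_\tau(x)\coloneqq\e^{-i\tau x_1}f(x)$, this says that $T_vf=\frac12\int m'(\tau)\,\e^{i\tau x_1}H_vf_\tau\,\d\tau$. It follows that
\[
\|A_Wf\|_2\lesssim\int_\R|m'(\tau)|\,\|H_Vf_\tau\|_2\,\d\tau\le 4\|H_V\|\,\|f\|_2,
\]
and Theorem~\ref{t:hilbert} completes the proof.
\end{proof}

\section{Sharp bounds for maximal subspace averages}\label{s:sharp}

\subsection{An example yielding sharpness of Theorem~\ref{t:main}}
As in \cite{DPP}, we use subspaces that share a fixed $(d-1)$-plane. A test function of the classical radial type, see \cite[\S2]{DPPsurvey}, then covers all codimensions at once.

Let $0<\delta\le\frac12$ and let $V$ be a maximal $\delta$-separated subset of $\Sph^k$, so that $\#V\le C_k\delta^{-k}$. Write $x=(x',x'')\in\R^{d-1}\times\R^{k+1}$, the first factor being absent if $d=1$, and set
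\[
\Sigma\coloneqq\{\R^{d-1}\times\R v:\,v\in V\},\qquad
f(x)\coloneqq\frac{\mathbf 1_{\{|x'|\le1,\,|x''|\le1\}}}{(\delta+|x''|)^{k}},\qquad
I\coloneqq\int_0^1\frac{\d t}{(\delta+t)^k}.
\]
Polar coordinates in $\R^{k+1}$ show that $\|f\|_2^2\lesssim I$. Given $|x|\le\frac14$, choose $v\in V$ with $\big|x''-|x''|v\big|\le\delta$. The points $y=(y',(|x''|+t)v)$ with $|y'|\le\frac14$ and $0\le t\le\frac14$ lie in $B_n\cap(\R^{d-1}\times\R v)$ and satisfy $f(x-y)\geq(2\delta+t)^{-k}$. Hence
\[
\M_{\Sigma,\{1\}}f(x)\gtrsim\int_0^{1/4}\frac{\d t}{(2\delta+t)^k}\gtrsim I,\qquad|x|\le\tfrac14,
\]
and so $\|\M_{\Sigma,\{1\}}\|\gtrsim I^{1/2}$. For large $N$ take $\delta=(C_k/N)^{1/k}$. Then $\#\Sigma\le N$, while $I\sim\log N$ if $k=1$ and $I\sim N^{1-\frac1k}$ if $k\geq2$. For bounded $N$, a single subspace already gives norm $\gtrsim1$. This proves the lower bound in Theorem~\ref{t:main}.

\subsection{Proof of the upper bound in Theorem~\ref{t:main}}
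Combine Lemma~\ref{l:rot} with Proposition~\ref{p:plane} if $n-d=1$, and with Corollary~\ref{c:high} if $n-d\geq2$.\qed

\begin{remark}
The argument of Section~\ref{s:rot} also reduces the multiscale codimension one estimates of \cite{DPP} to their planar case. That case, which we do not reprove, is a theorem of Katz \cite{Katz}: the maximal average over centered segments of all lengths in $N\geq 2$ directions of $\R^2$ has weak $(2,2)$ norm $O(\sqrt{\log N})$ and strong $(2,2)$ norm $O(\log N)$. Indeed, \eqref{e:polar} holds for $\M_{\Sigma,(0,\infty)}$ if the integral $\int_{-1}^1$ defining $F_\theta$ is replaced by $\sup_{s>0}s^{-1}\int_{-s}^s$. For $k=1$, Katz's bounds apply on each translate of the plane $E_\theta$, and pass to $\R^n$ by Fubini's theorem. Since $L^{2,\infty}$ is normable, we may integrate in $\theta$, and the same two bounds follow for $\M_{\Sigma,(0,\infty)}$ whenever $\Sigma\subset\Gr(d,d+1)$ and $\#\Sigma\le N$.
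\end{remark}

\end{document}
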